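\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\LR}{\underline{R}}
\newcommand{\rd}{{\mathrm{r}}}
\newcommand{\bl}{{\mathrm{b}}}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\floor}[1]{\lfloor#1\rfloor}

\title{Asymmetric Ramsey numbers of trees:\\ the optimal degree condition and arbitrary class sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ and $S$ be trees on $n\geq\nu$ vertices, with bipartition classes of sizes $t_1\geq t_2$ and $s_1\geq s_2$. Four simple colourings give a lower bound $\LR$ on the Ramsey number $R(T,S)$. Yan proved that $R(T,S)=\LR$ if both maximum degrees are at most $cn/\log n$, $s_2\geq t_2$ and $\nu\geq t_1$.

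We raise the degree bound to $cn\log\log n/\log n$ and show that this is optimal up to the constant $c$. We also remove the two assumptions on the class sizes. Under our degree bound, $t_2,s_2\geq\eps n$ implies $R(T,S)\leq\LR+O(1/\eps)$, which is best possible, and $R(T,S)=\LR$ outside two explicit ranges of class sizes in which equality can fail. Finally, $R(T,S)=(1+o(1))\LR$ for all pairs of trees with maximum degree $o(n)$. These results answer two questions of Yan.
\end{abstract}

\section{Introduction}\label{sec:intro}
The Ramsey number $R(G_1,G_2)$ is the least $N$ for which no red/blue colouring of the edges of $K_N$ avoids both a red $G_1$ and a blue $G_2$. Trees are among the few graphs for which one can hope to know it exactly. Gerencs\'er and Gy\'arf\'as~\cite{GG} settled the case of two paths in 1967, and Burr and Roberts~\cite{BR} that of two stars in 1973. For arbitrary trees on $n$ and $\nu$ vertices, the Erd\H os--S\'os theorem, proved in 2026 (see~\cite{Wood}), gives the upper bound $n+\nu-2$. This is far from the truth for most pairs of trees considered below, because it ignores their bipartitions.

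Throughout, $T$ is an $n$-vertex tree with bipartition classes $T_1,T_2$ of sizes $t_1\geq t_2\geq1$, and $S$ is a $\nu$-vertex tree with classes $S_1,S_2$ of sizes $s_1\geq s_2\geq1$. In 1974, Burr~\cite{B} conjectured that $R(T,T)=\max\{t_1+2t_2,2t_1\}-1$. Double stars are counterexamples~\cite{GHK,NSZ}. For trees with small linear maximum degree, however, Haxell, \L uczak and Tingley~\cite{HLT} proved the conjecture asymptotically in 2002, and Montgomery, Pavez-Sign\'e and Yan~\cite{MPY} proved it exactly in 2025. Das, Reed and Skokan~\cite{DRS} have since essentially determined how large the degrees may be when $t_1\geq500t_2$.

Yan~\cite{Y} considered two different trees. Take two disjoint cliques of one colour, and join them completely in the other colour. If $n\geq\nu$, each of the following choices avoids a red $T$ and a blue $S$.
\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A1} Red cliques of sizes $n-1$ and $s_2-1$.
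\item\label{A2} Blue cliques of sizes $\nu-1$ and $\min\{t_2,\nu\}-1$.
\item\label{A3} Two blue cliques of size $\min\{t_1,\nu\}-1$.
\item\label{A4} Two red cliques of size $s_1-1$.
\end{enumerate}
Hence $R(T,S)\geq\LR$, where
\[
\LR=\LR(T,S)=\max\bigl\{n+s_2,\ \nu+t_2,\ 2\min\{t_1,\nu\},\ 2\min\{s_1,n\}\bigr\}-1.
\]
This expression is symmetric in the two trees. It agrees with the one in~\cite{Y} when $n\geq\nu$, since $t_2>\nu$ implies $\nu+t_2<n$.

\begin{theorem}[{\cite[Theorem 1.3]{Y}}]\label{thm:yan}
For some $c>0$ and all large $n\geq\nu$, if $\Delta(T)\leq cn/\log n$, $\Delta(S)\leq c\nu/\log\nu$, $s_2\geq t_2$ and $\nu\geq t_1$, then $R(T,S)=\LR$.
\end{theorem}

Yan asked whether linear degrees can be allowed here, as they can when $T=S$ \cite[Question 6.1]{Y}. He also asked whether $\LR$ stays asymptotically correct without the assumptions $s_2\geq t_2$ and $\nu\geq t_1$ \cite[Question 6.3]{Y}. We are not aware of later progress on either question, and we answer both.

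We first find the right degree condition. Let $\Delta_+$ be the larger and $\Delta_-$ the smaller of $\Delta(T)$ and $\Delta(S)$, and consider
\begin{equation}\label{eq:deg}
\Delta_+\leq cn\cdot\frac{\log(n/\Delta_-)}{\log n}.\tag{$\dagger$}
\end{equation}
With $c'=c/2$ and $n$ large, this holds if $\Delta_+\leq c'n\log\log n/\log n$. It also holds if $\Delta_+\leq c'n$ and $\Delta_-\leq\sqrt n$.

\begin{theorem}\label{thm:main}
There is $c>0$ such that, for all large $n\geq\nu$, if \eqref{eq:deg} holds, $s_2\geq t_2$ and $\nu\geq t_1$, then $R(T,S)=\LR=\max\{n+s_2,2t_1\}-1$.
\end{theorem}

Condition~\eqref{eq:deg} is optimal up to the value of $c$, along the whole trade-off between the two degrees.

\begin{theorem}\label{thm:sharp}
Let $n$ be a large multiple of $13$, and let $2\leq D_2\leq D_1\leq n/100$ be integers with $D_1\geq8n\log(n/D_2)/\log n$. Then there are trees $T$ and $S$ with $n\geq\nu\geq t_1$, $s_2\geq t_2$, $\Delta(T)\leq D_1$ and $\Delta(S)\leq D_2$, such that
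\[
R(T,S)\geq\LR+n(D_2/n)^{4n/D_1}\geq\LR+\sqrt n.
\]
\end{theorem}

Thus equality can fail when both degrees are at most $\ceil{8n\log\log n/\log n}$. For any linear bound on the degrees it can fail by a linear amount, so the answer to Yan's first question is no.

Theorem~\ref{thm:main} follows from our next result, which does not require the class sizes of $T$ and $S$ to be ordered in any particular way.

\begin{theorem}\label{thm:general}
For every $0<\eps\leq1/2$ there is $c>0$ such that the following hold for all large $n\geq\nu$, whenever $t_2,s_2\geq\eps n$ and $\Delta_+\leq cn$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\LR\geq\max\{2\min\{t_1,\nu\},2s_1\}+\eps n$, then $R(T,S)=\LR$.
\item If \eqref{eq:deg} holds, then $R(T,S)\leq\LR+40/\eps$.
\item If \eqref{eq:deg} and both of the following hold, then $R(T,S)=\LR$.
\begin{enumerate}[label=\textup{\textbf{B\arabic*}},ref=\textup{\textbf{B\arabic*}}]
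\item\label{B1} $\LR\geq\min\{2s_1+\eps n,\ 4n/3-1\}$.
\item\label{B2} Either $\nu\geq t_1$, or $\LR\geq\min\{2\nu,\ (4t_1+2t_2)/3\}+\eps n$.
\end{enumerate}
\end{enumerate}
\end{theorem}

By (i), linear degrees are allowed unless \ref{A3} or \ref{A4} is close to being the largest construction. The error term in (ii) has the right order (Proposition~\ref{prop:additive}). Apart from their $\eps n$ margins and an additive constant, \ref{B1} and \ref{B2} are necessary (Proposition~\ref{prop:ranges}).

The answer to Yan's second question is yes, with no restriction on the sizes of the trees or of their classes.

\begin{theorem}\label{thm:approx}
For every $\mu>0$ there is $c>0$ such that $R(T,S)\leq\LR+\mu n\leq(1+\mu)\LR$ whenever $n\geq\nu$ and $\Delta_+\leq cn$.
\end{theorem}

Here is how Theorem~\ref{thm:general} gives Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
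The assumptions imply $s_1\leq t_1$, so $\LR=\max\{n+s_2,2t_1\}-1$. We first reduce to the case $t_2\geq t_1/10$, by padding the trees as in~\cite{MPY,Y}.

Suppose that $t_2<t_1/10$. Put $t_2'=\ceil{t_1/10}$ and $s_2'=\max\{s_2,t_2'\}$. Counting edges shows that $T_1$ contains more than $t_1-t_2$ leaves, and that $S_1$ contains more than $s_1-s_2$ leaves. Also $s_1\geq t_1/2$. We can therefore enlarge $T_2$ and $S_2$ to sizes $t_2'$ and $s_2'$ by attaching new vertices to distinct leaves. This preserves both maximum degrees and all the assumptions. As $s_2'\leq0.55t_1$, the value of $\LR$ is $2t_1-1$ both before and after.

We may thus assume that $s_2\geq t_2\geq n/11$. Condition \ref{B2} holds by assumption, and \ref{B1} holds because $3(\LR+1)\geq2(n+s_2)+2t_1\geq4n$. Now apply Theorem~\ref{thm:general}(iii).
\end{proof}

We keep the division into a stability part and an extremal part used in~\cite{MPY,Y}, but we use none of the results of those papers. In the stability part we work with fractional packings in a reduced graph. These go back to the weight functions of~\cite{HLT}, and are related to the connected matchings of \L uczak~\cite{L}. We allow a packing to use the second neighbourhoods of the two ends of an edge. One embedding lemma and an analysis of the largest monochromatic book then replace the four stages of~\cite{MPY,Y}, for all class sizes at once.

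In the extremal part we follow~\cite{MPY,Y} in embedding most of a tree at random and finishing with Hall's theorem. The new ingredient is a bound on the number of host vertices that this procedure loses. The bound leads directly to~\eqref{eq:deg}. Near \ref{A1} and \ref{A2}, it also shows that one colour loses less than the other colour gains.

Section~\ref{sec:prelim} contains the preliminaries. The stability part is Section~\ref{sec:stab}, where we also prove Theorem~\ref{thm:approx}, and the extremal part is Section~\ref{sec:ext}, where we prove Theorem~\ref{thm:general}. The constructions are in Section~\ref{sec:counter}. Section~\ref{sec:conclude} gives a consequence for bounded degree trees and some open problems.

\section{Preliminaries}\label{sec:prelim}
We write $a\ll b$ if $a$ is sufficiently small in terms of $b$, and we omit roundings that do not matter. Subscripts $\rd$ and $\bl$ refer to red and blue. A vertex is not counted among its own non-neighbours.

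\subsection{Trees}
The first two lemmas divide a tree whose vertices have weights $\pm1$. The first is a weighted form of a standard fact.

\begin{lemma}\label{lem:onecut}
Let the vertices of a tree $F$ have weights $\pm1$ with sum $d\geq4$. Then, for some vertex $w$, a union of components of $F-w$ has weight between $(d-1)/3$ and $2(d-1)/3$.
\end{lemma}
\begin{proof}
Direct each edge towards a side of weight at least $d/2$, and let $w$ be a sink. Every component of $F-w$ has weight at most $d/2\leq2(d-1)/3$, and their total weight is at least $d-1$. If some component has weight at least $(d-1)/3$, take it. Otherwise, add components of positive weight until the sum first reaches $(d-1)/3$.
\end{proof}

\begin{lemma}\label{lem:manycut}
Let the vertices of a tree $F$ have weights $\pm1$ with sum $d\geq2$, and let $1\leq x<|F|$. Then there are a set $W$ of at most $|F|/x+1$ vertices, all in one bipartition class, and a union $Q$ of components of $F-W$, with the following properties. Each component in $Q$ sends exactly one edge to $W$, and the weight of $Q$ is within $x+|F|/x$ of $d/2$.
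\end{lemma}
\begin{proof}
Root $F$. Call a vertex \emph{big} if the subtree rooted at it has more than $x$ vertices, and \emph{small} otherwise. List the big vertices so that descendants come first. Immediately before each big vertex, insert the subtrees rooted at its small children. Each item of this list has at most $x$ vertices, and the last item is the root. So some proper initial segment has a union $Q_0$ whose weight is within $x$ of $d/2$. Let $v$ be the first big vertex outside $Q_0$.

The set $Q_0$ is closed under taking descendants. The root of each of its components is either a small child of $v$ or big, and at most $|F|/x$ of these roots are big. Start with $W=\{v\}$ and $Q=Q_0$, and consider each big root $w$. If $w$ is in the bipartition class of $v$, move it from $Q$ to $W$. If not, add its parent to $W$. The resulting sets are as required.
\end{proof}

A \emph{boundary vertex} of a subtree is one of its vertices that has a neighbour outside it.

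\begin{lemma}\label{lem:piece}
Let $F$ be a tree with at most $N$ vertices, let $Y\subset V(F)$ satisfy $|Y|\geq\eps N$, and let $1\leq g\leq\eps N/100$. Then $F$ has a subtree with at most $50g/\eps$ vertices, at most $100/\eps$ boundary vertices, and at least $2g$ non-boundary vertices in $Y$.
\end{lemma}
\begin{proof}
Put $x=\ceil{16g/\eps}$ and root $F$. Repeatedly take a lowest vertex with at least $x$ edges below it, and remove branches at this vertex until at least $x$ edges have been removed. Together with what is left at the end, this splits $E(F)$ into $j\leq2N/x$ subtrees, each with at most $2x$ edges.

Every vertex lies in at most one subtree of which it is not the top vertex. So at most $j\leq\eps N/8$ vertices lie in several subtrees, and the subtrees have at most $2j$ boundary vertices in total. Those with more than $100/\eps$ boundary vertices cover at most $3x\cdot\eps j/50\leq\eps N/8$ vertices. One of the others therefore has at least $3\eps N/(4j)\geq2g$ non-boundary vertices in $Y$.
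\end{proof}

\subsection{Embedding with regularity}
The next lemma contains our only use of Szemer\'edi's regularity lemma (see~\cite{KS}). The two reduced graphs in it may share edges. They may also have loops, which count as edges, so that $x\in N_*(x)$ if $x$ has a loop of colour $*$. The set $P_*(x)$ serves as the second neighbourhood of $x$. For an edge $xy$ of colour $*$, an \emph{$xy$-arc} is a pair $(a,b)\in P_*(x)\times P_*(y)$ of distinct vertices that are adjacent in colour $*$.

\begin{lemma}\label{lem:reduced}
Let $1/N\ll c\ll\gamma\leq1/10$, and let $G$ be a red/blue coloured $K_N$. There are disjoint sets $V_1,\dots,V_k\subset V(G)$ of a common size $m$, with $k\geq1/\gamma$ and $km\geq(1-\gamma)N$, a red graph and a blue graph on $[k]$, and sets $P_\rd(x),P_\bl(x)\subset[k]$ for $x\in[k]$, such that the following hold for each colour $*$.
\begin{enumerate}[label=\textup{\textbf{C\arabic*}}]
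\item\label{C1} Every $x\in[k]$ has a loop of some colour, and is adjacent in some colour to all but at most $\gamma k$ vertices.
\item\label{C2} At most $2\gamma N^2$ edges of colour $*$ in $G$ join sets $V_i,V_j$ for which $ij$ is not an edge of colour $*$.
\item\label{C3} If $z\in N_*(x)$, then $|N_*(z)\setminus P_*(x)|\leq\gamma k$.
\item\label{C4} Let $F$ be a tree with $\Delta(F)\leq cN$ and bipartition classes $F_1,F_2$, each of size at least $\gamma N$. Let $xy$ be an edge of colour $*$. Suppose that the $xy$-arcs can be given weights $\omega\geq0$, with sum at least $1+\gamma$, so that
\[|F_1|\sum_b\omega(a,b)+|F_2|\sum_b\omega(b,a)\leq m\qquad\text{for all }a\in[k].\]
Then $G$ contains $F$ in colour $*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $c\ll\xi\ll1/k_2\ll1/k_1\ll\rho\ll\gamma$. Apply the regularity lemma to the red graph, and discard the clusters that lie in many irregular pairs. We obtain $V_1,\dots,V_k$ with $k_1\leq k\leq k_2$, each forming a $\rho$-regular pair with all but at most $\gamma k/2$ of the others. A pair that is regular in red is also regular in blue.

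Join distinct $i,j$ in colour $*$ if $(V_i,V_j)$ is $\rho$-regular with density at least $\gamma$ in that colour. Put a loop of colour $*$ at $i$ if at least half of the edges inside $V_i$ have that colour. This gives \ref{C1} and \ref{C2}.

Now fix a colour. For each $x$, start with $Z_x=\varnothing$. While some $z\in N(x)$ has more than $\gamma k$ neighbours outside $\bigcup_{z'\in Z_x}N(z')$, add $z$ to $Z_x$. At the end $|Z_x|\leq1/\gamma$, and $P(x)=\bigcup_{z\in Z_x}N(z)$ satisfies \ref{C3}.

It remains to prove \ref{C4}. Its assumptions imply $|F|\leq N$. We use the standard approach of cutting $F$ into small pieces at a bounded number of vertices.

\medskip\noindent\textbf{Cutting the tree.} Root $F$. By repeatedly cutting at a lowest vertex whose subtree has more than $\xi N$ vertices, we find a set $W$ of at most $1/\xi+1$ vertices, including the root, such that all components of $F-W$ have at most $\xi N$ vertices. Let $W'=N(W)\setminus W$. While $W'$ spans an edge, move both of its ends to $W$ and update $W'$. Each step reduces the number of components of $F[W]$. So in the end $|W|\leq4/\xi$, the set $W'$ is independent, and $|W\cup W'|\leq8cN/\xi\leq\rho m$.

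\medskip\noindent\textbf{Assigning clusters.} Let $I=\{x,y\}\cup Z_x\cup Z_y$. The arcs meeting $I$ have total weight at most $|I|m/(\gamma N)\leq\gamma/2$, and we discard them. Give each component $Q$ of $F-W$ an independent random arc $(a,b)$, with probabilities proportional to $\omega$. Choose $z_1\in Z_x$ adjacent to $a$ and $z_2\in Z_y$ adjacent to $b$. Define $\phi$ by
\[
\begin{array}{lll}
W\cap F_1\to x,\quad& Q\cap W'\cap F_2\to z_1,\quad&(Q\setminus W')\cap F_1\to a,\\
W\cap F_2\to y,& Q\cap W'\cap F_1\to z_2,&(Q\setminus W')\cap F_2\to b.
\end{array}
\]
As $W'$ is independent, $\phi$ is a homomorphism from $F$ to the reduced graph. For $i\notin I$, the size of $\phi^{-1}(i)$ has mean at most $(1-\gamma/3)m$ and variance at most $\xi N^2$. By Chebyshev's inequality, we can fix a choice with $|\phi^{-1}(i)|\leq(1-\gamma/4)m$ for all $i\notin I$.

\medskip\noindent\textbf{Cleaning the clusters indexed by $I$.} If $i\in I$ has a loop, let $V_i^0\subset V_i$ span a subgraph of minimum degree at least $m/5$. Otherwise, let $V_i^0=V_i$. Obtain $V_i'$ from $V_i^0$ by deleting every vertex that has fewer than $\gamma|V_j^0|/2$ neighbours in $V_j^0$ for some $j\in I\setminus\{i\}$ adjacent to $i$. At most $|I|\rho m$ vertices are deleted. So $|V_i'|\geq m/6$, and for every edge or loop $ij$ within $I$, each vertex of $V_i'$ has at least $\gamma m/20$ neighbours in $V_j'$.

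\medskip\noindent\textbf{Embedding.} Embed $F$ from the root, treating the vertices of each component of $F-W$ consecutively. Every $w\in W\cup W'$ has the target set $V'_{\phi(w)}$. The parent of a vertex of $W$ lies in $W\cup W'$, so vertices of $W$ can be placed greedily.

When we begin a component $Q$, each $w\in Q\setminus W'$ receives as its target set the currently unused part of $V_{\phi(w)}$. All target sets have size at least $\gamma m/4$. We place each vertex of $Q$ in its target set, adjacent to the image of its parent, and adjacent to at least a $\gamma/2$ proportion of the target set of each of its children in $Q$. These children have at most two target sets, and $\phi$ maps no edge of $Q$ to a loop. So, by regularity, the last requirement excludes at most $2\rho m$ vertices. The image of the parent has at least $\gamma^2m/8$ neighbours in the target set, and at most $\xi N+\rho m$ of them are used. Hence a valid choice always exists.
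\end{proof}

\section{Stability part}\label{sec:stab}
In this section we show that a colouring with no red $T$ and no blue $S$ resembles one of \ref{A1}--\ref{A4}. We do not assume $n\geq\nu$ here, so the two colours play symmetric roles.

\begin{definition}\label{def:ext}
Each of the four types below prescribes sizes $a_1,a_2$ for two sets $U_1,U_2$, and colours for some of the edges.
\[
\begin{array}{c|cc|ccc}
\text{Type}&a_1&a_2&\text{inside }U_1&\text{inside }U_2&\text{between}\\\hline
1&n&s_2&\text{red}&\text{any}&\text{blue}\\
2&\nu&t_2&\text{blue}&\text{any}&\text{red}\\
3&\min\{t_1,\nu\}&\min\{t_1,\nu\}&\text{blue}&\text{blue}&\text{red}\\
4&\min\{s_1,n\}&\min\{s_1,n\}&\text{red}&\text{red}&\text{blue}
\end{array}
\]
A red/blue coloured $K_N$ with $N\geq\LR$ is \emph{$\mu$-extremal} of a given type if it has disjoint vertex sets $U_1,U_2$ such that $|U_i|\leq a_i$ for $i\in[2]$, $|U_1|+|U_2|\geq(1-\mu)N$, and every vertex lies in at most $\mu N$ edges that violate the prescribed colours.
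\end{definition}

In this situation $(1-\mu)N\leq a_1+a_2\leq\LR+1\leq N+1$. So, for large $N$, we have $|U_i|\geq a_i-2\mu N$, and in Types 3 and 4 also $|U_i|\geq N/2-2\mu N$.

\begin{theorem}\label{thm:stab}
Let $1/N\ll c\ll\mu,\eps$. Suppose that $N\geq\LR$, $t_2,s_2\geq\eps N$ and $\Delta_+\leq cN$. Then every red/blue coloured $K_N$ contains a red $T$, contains a blue $S$, or is $\mu$-extremal.
\end{theorem}

\subsection{Passing to a limit}
Suppose that Theorem~\ref{thm:stab} fails for some $\mu$ and $\eps$. Then there is a sequence of counterexamples with $N\to\infty$ and $\Delta_+/N\to0$. Apply Lemma~\ref{lem:reduced} to them, with $\gamma\to0$ sufficiently slowly, and write $V=[k]$. Until the end of Section~\ref{sec:books}, all vertices and sets are sequences of such objects. We pass to a subsequence whenever we need a limit to exist, which happens finitely often.

For $X\subset V$, we now write $|X|$ for the limiting proportion of $V$ that lies in $X$. We write $n,\nu,t_i,s_i$ for the limits of these numbers divided by $N$. Thus $t_2,s_2>0$, and
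\begin{equation}\label{eq:lim}
n+s_2\leq1,\qquad\nu+t_2\leq1,\qquad\min\{t_1,\nu\}\leq\tfrac12,\qquad\min\{s_1,n\}\leq\tfrac12.
\end{equation}
A set $X$ is \emph{null} if $|X|=0$. Inclusions and equalities of sets are understood up to null sets. \emph{Many} edges means $\Omega(k^2)$ edges.

We say that $X$ is \emph{blue to} $Y$ if only $o(k^2)$ pairs in $X\times Y$ are red edges. By \ref{C1}, almost all pairs in $X\times Y$ are then blue edges. In that case almost every $x\in X$ satisfies $Y\subset N_\bl(x)$, with a uniform $o(k)$ error. We call such vertices, and edges between such vertices, \emph{typical}. Note that two non-null sets cannot be both blue and red to each other. Every definition and statement in this section also applies with the colours and the trees exchanged.

No partition $V=U_1\cup U_2$ has, in this limiting sense, the sizes and colours of one of the four types. Indeed, by \ref{C2}, the corresponding unions of clusters would contain only $o(N^2)$ edges of the wrong colour. Deleting $o(N)$ vertices would then show that the colouring is $\mu$-extremal.

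Property \ref{C3} has the following consequences.
\begin{enumerate}[label=\textbf{D\arabic*}]
\item\label{D1} If $xy$ is a blue edge, then $N_\bl(y)\subset P_\bl(x)$.
\item\label{D2} If $X\subset N_\bl(x)$, then $X$ is red to $V\setminus P_\bl(x)$. So, if $X$ is not null, then $P_\bl(x)$ contains every set that is blue to $X$.
\end{enumerate}

A \emph{packing} for a blue edge $xy$ is a weighting $\omega\geq0$ of the $xy$-arcs in which each vertex $a$ has \emph{load} $s_1\sum_b\omega(a,b)+s_2\sum_b\omega(b,a)$ at most $1/k$. Its \emph{value} is the limit of its total weight. By \ref{C4}, \emph{no packing has value greater than $1$}.

We build packings in two steps. First, we may spread a small weight $\delta$ evenly over a set of many arcs. This gives each vertex a load of $O(\delta/k)$, so it can be done for one or two such sets. Let $\sigma(X)$ be $|X|$ minus the total load then placed on $X$. Second, if almost all pairs in $U\times K$ are arcs, we can increase the value by
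\begin{equation}\label{eq:fill}
\min\Bigl\{\frac{\sigma(U)}{s_1},\frac{\sigma(K)}{s_2}\Bigr\}\ \text{ if }U\cap K=\varnothing,\qquad
\min\Bigl\{\frac{\sigma(U)}{\nu},\frac{\sigma(K)}{s_2}\Bigr\}\ \text{ if }K\subset U.
\end{equation}
To see this, let $\theta>0$ be the relevant minimum. Reserve spare capacity $c_2(\cdot)$ of total $\theta s_2$ on $K$, and then further spare capacity $c_1(\cdot)$ of total $\theta s_1$ on $U$. Give each arc $(a,b)$ the additional weight $c_1(a)c_2(b)/(\theta s_1s_2)$.

The next lemma is a variant of~\cite[Theorem 8]{HLT}.

\begin{lemma}\label{lem:ABC}
Let $xy$ be a red edge, and let $D=V\setminus(P_\rd(x)\cap P_\rd(y))$. There is a partition $V\setminus D=A\cup B\cup C$ such that $A$ is blue to $A\cup C$ and $|B|/t_2+|C|/n\leq1$. Consequently,
\begin{equation}\label{eq:ABC}
2|B|+|C|\leq n,\qquad|A|+|D|\geq s_2+|B|,\qquad|V\setminus B|\geq\nu.
\end{equation}
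\end{lemma}
\begin{proof}
Both orientations of every non-loop red edge in $V\setminus D$ are $xy$-arcs. By linear programming duality, there is a function $h\geq0$ on $V\setminus D$ with $\sum_ah(a)\leq(1+o(1))k$ and $t_1h(a)+t_2h(b)\geq1$ for all these arcs $(a,b)$.

Pick $\theta\in(0,1/n)$ uniformly at random. Let $A=\{h<\theta\}$ and $B=\{h\geq(1-t_1\theta)/t_2\}$, and let $C$ be the rest of $V\setminus D$. No red edge other than a loop joins $A$ to $A\cup C$.

Charge $1/t_2$ to each vertex of $B$ and $1/n$ to each vertex of $C$. If $h(a)\leq1/n$, then the expected charge of $a$ is $h(a)$. If $1/n<h(a)\leq1/t_2$, then $a$ lies in $B$ with probability $t_2(nh(a)-1)/t_1$ and in $C$ otherwise, so its expected charge is again $h(a)$. If $h(a)>1/t_2$, its charge is less than $h(a)$. So some $\theta$ gives $|B|/t_2+|C|/n\leq1$. Now \eqref{eq:ABC} follows from $n\geq2t_2$ and \eqref{eq:lim}.
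\end{proof}

\begin{lemma}\label{lem:split}
Suppose that $K\subset U$ is blue to $U$, with $|K|>s_2$ and $|U|\geq\nu$. Then $|U|=\nu$, and $U$ is red to $V\setminus U$.
\end{lemma}
\begin{proof}
Take a typical blue edge $xy$ in $K$. By \ref{D1} and \ref{D2}, almost all blue pairs $(a,b)$ with $b\in U$ are $xy$-arcs. So \eqref{eq:fill} gives $|U|=\nu$. If there are many blue pairs in $(V\setminus U)\times U$, first spread a small weight $\delta$ over them. Then \eqref{eq:fill} gives a packing of value $\delta+1-\delta s_2/\nu>1$, a contradiction.
\end{proof}

\subsection{Full edges and monochromatic cuts}
Call an edge or loop $xy$ of colour $*$ \emph{full} if $P_*(x)=P_*(y)=V$.

\begin{lemma}\label{lem:full}
No edge is full.
\end{lemma}
\begin{proof}
Suppose that a red edge is full, and apply Lemma~\ref{lem:ABC}, with $D$ null. If $B$ is not null, then $|A|>s_2$. By Lemma~\ref{lem:split}, $A\cup C$ has size $\nu$ and is red to $B$. Then $|B|=1-\nu\geq t_2$, so $|B|=t_2$ and $C$ is null. The partition $A\cup B$ is of Type 2, a contradiction.

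Hence $B$ is null, and the non-null set $A$ is blue to $V$. A typical blue edge in $A$ is then full. The same argument in the other colour gives a non-null set $A'$ that is red to $V$. But $A$ and $A'$ cannot be both blue and red to each other.
\end{proof}

\begin{lemma}\label{lem:cut}
There is no partition of $V$ into two non-null sets that are blue to each other, or red to each other.
\end{lemma}
\begin{proof}
Suppose that $U$ is blue to $U'=V\setminus U$, with $|U|\geq|U'|>0$. If either set spans many blue edges, then a typical one is full, by \ref{D1} and \ref{D2}. So each of $U$ and $U'$ is red to itself. Lemma~\ref{lem:split} gives $|U|\leq n$, and so $|U'|\geq s_2$.

If $|U'|=s_2$, the partition is of Type 1. Otherwise, take a typical blue edge $xy$ with $x\in U$ and $y\in U'$. Almost all pairs in $U\times U'$ are $xy$-arcs, so \eqref{eq:fill} gives $|U|\leq s_1$. Then $1/2\leq|U|\leq\min\{s_1,n\}\leq1/2$, and the partition is of Type 4.
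\end{proof}

\subsection{The largest book}\label{sec:books}
Call $X$ a \emph{red book} if $X\subset N_\rd(x)\cap N_\rd(y)$ for some red edge or loop $xy$. If a set spans many red edges and is red to $X$, then a typical edge in it shows that $X$ is a red book. Let $\beta$ be the limiting size of a largest book of either colour.

\begin{lemma}\label{lem:book}
We have $\beta\geq1/2$.
\end{lemma}
\begin{proof}
Suppose that $\beta<1/2$. Call a vertex \emph{red-heavy} if it has at least as many red as blue neighbours, and \emph{blue-heavy} otherwise. Let $x$ be red-heavy and put $X=N_\rd(x)$. Since $|X|\geq1/2$, the set $X$ is not a book, so $x$ has a blue loop.

We claim that $D=V\setminus P_\rd(x)$ is null. By \ref{D2}, $D$ is blue to $X$. So $D\cap X$ is null, or $X$ would be a blue book. If $D$ is not null, then a typical $u\in D\setminus X$ is a blue neighbour of $x$. By \ref{D1},
\[P_\bl(x)\supset N_\bl(u)\cup N_\bl(x)\supset X\cup(V\setminus X).\]
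The loop at $x$ is then full, contrary to Lemma~\ref{lem:full}. This proves the claim.

By Lemma~\ref{lem:full} again, the set of red-heavy vertices is blue to itself. Similarly, the set of blue-heavy vertices is red to itself. The larger of these two sets is a book of size at least $1/2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:largest}
Let $X$ be a red book with $|X|=\beta$. Then $|X|=s_1=1/2$. Moreover, there is $D\subset V\setminus X$ with $|D|\geq s_2$ that is blue to $X$ and red to $V\setminus(X\cup D)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:ABC} to the edge that defines $X$, obtaining $A,B,C,D$. By \ref{D1} and \ref{D2}, the set $D$ is disjoint from $X$ and blue to $X$. By Lemma~\ref{lem:full}, it is not null.

\medskip\noindent\textbf{Step 1: $K=A\cap X$ is null.} Suppose not. The set $K$ is blue to $A\cup C\cup D=V\setminus B$, which is therefore a blue book. Hence $|X|\geq1-|B|$. It follows that $|X\cap B|\geq|D|>0$, and that $|K|\geq1-2|B|-|C|\geq s_2$.

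Take a typical blue edge $uv$ in $K$. Both $P_\bl(u)$ and $P_\bl(v)$ contain $V\setminus B$, by \ref{D1}. They also contain $X$, by \ref{D2} applied to $D$. Spread a small weight $\delta$ over the arcs in $(X\cap B)\times D$. This leaves $\sigma(K)\geq s_2$ and $\sigma(V\setminus B)\geq\nu-\delta s_2$. So \eqref{eq:fill} gives value at least $\delta+1-\delta s_2/\nu>1$, a contradiction.

\medskip\noindent\textbf{Step 2: $|D|\geq s_2$ and $1/2\geq s_1$, $|X|\geq s_1$.} By Step 1, $X\subset B\cup C$. If $A$ is not null, then $A\cup C$ is a blue book, so $|A|+|C|\leq|X|\leq|B|+|C|$. Thus $|A|\leq|B|$ in any case, and \eqref{eq:ABC} gives $|D|\geq s_2$.

If $s_1>1/2$, then $n\leq1/2\leq|X|\leq|B|+|C|\leq n-|B|$. This forces $A$ and $B$ to be null and $X=V\setminus D$, contrary to Lemma~\ref{lem:cut}. So $s_1\leq1/2\leq|X|$.

\medskip\noindent\textbf{Step 3: conclusion.} If $X$ were red to $V\setminus D$, then $V\setminus D$ would be a red book containing $X$. It would equal $X$ by maximality, contrary to Lemma~\ref{lem:cut}. So the set $\mathcal E$ of blue pairs in $X\times(V\setminus D)$ has many elements.

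Take a typical blue edge $uv$ with $u\in X$ and $v\in D$. By \ref{D1} and \ref{D2}, almost all blue pairs $(a,b)$ with $a\in X$ or $b\in D$ are $uv$-arcs. Spreading a weight $\delta'$ over the arcs in $\mathcal E$ places a load of at most $\delta'\nu$ on $X$ and none on $D$. If $|X|>s_1$ and $\delta'$ is small, then \eqref{eq:fill} gives value at least $1+\delta'$. Hence $|X|=s_1=1/2$.

Finally, suppose that there are many blue pairs in $(V\setminus(X\cup D))\times D$. Spread a small weight $\delta$ over them, and the weight $\delta'=\delta s_1/\nu$ over $\mathcal E$. This leaves $\sigma(X)\geq(1-\delta)s_1$ and $\sigma(D)\geq(1-\delta)s_2$. Again we obtain value at least $1+\delta'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
By symmetry, we may assume that there is a red book $X$ of size $\beta$. Let $D$ be given by Lemma~\ref{lem:largest}, and put $Y=V\setminus X$.

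We first show that $D$ is red to $Y$. If not, then $D$ spans many blue edges, so $X$ is also a blue book. Lemma~\ref{lem:largest}, with the colours exchanged, gives a non-null $D'\subset Y$ that is red to $X$ and blue to $Y\setminus D'$. The sets $D$ and $D'$ are disjoint, since they have different colours to $X$. They are then both red and blue to each other, which is impossible.

Thus $Y$ is a red book of size $1/2=\beta$. Applying Lemma~\ref{lem:largest} and the last paragraph to $Y$, we find $E\subset X$ with $|E|\geq s_2$ that is blue to $Y$ and red to $X$.

Suppose that $X$ spans many blue edges. Almost all of them avoid $E$. Take a typical blue edge $uv$ with $u\in D$ and $v\in E$, so that $X\subset N_\bl(u)$ and $Y\subset N_\bl(v)$. By \ref{D1} and \ref{D2}, almost all pairs in $Y\times E$, and almost all blue pairs inside $X\setminus E$, are $uv$-arcs. As $|Y|=s_1$, the former support a packing of value $1$. The latter increase this value, a contradiction.

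So $X$ is red to itself. By Lemma~\ref{lem:cut}, there are many red edges between $X$ and $Y$. By convexity, many pairs in $X$ have $\Omega(k)$ common red neighbours in $Y$. A typical red edge among these pairs defines a book larger than $X$. This contradiction completes the proof.
\end{proof}

From now on, all symbols have their usual finite meanings again.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
We may assume that $\mu\leq1$. Let $\eps=\mu/10$ and $c\ll\mu'\ll\eps$, and note that $n\geq1/c$. Attach a path with $2\ceil{\eps n}$ new vertices to each tree. The resulting trees have a lower bound $\LR'\leq\LR+4\ceil{\eps n}$. Put $N=\LR'+\ceil{\eps n}$, so that $N\leq\LR+\mu n\leq3n$. Since $(1-\mu')N>\LR'+1$, no colouring of $K_N$ is $\mu'$-extremal for the new trees. Now apply Theorem~\ref{thm:stab} to them, with $\eps/3$ in place of $\eps$.
\end{proof}

\section{Extremal part}\label{sec:ext}
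We begin with a lemma for embedding a tree, or one of its classes, into a set $H$ that has almost no room to spare. The quantity $\Lambda$ bounds the expected number of vertices of $H$ that a random embedding fails to make usable.

\begin{lemma}\label{lem:cover}
Let $1/N\ll\mu\ll\eta\ll\eps$. Let $G$ be an $N$-vertex graph and let $U,H\subset V(G)$. Let $F$ be a tree with $|F|\leq N$ and $\Delta=\Delta(F)\leq\mu N$, and let $V(F)=F_0\cup F_1$ be a partition with $|F_1|\geq\eps N$. Suppose that one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $F_0=\varnothing$, $U\subset H$ and $|U|\geq|F|-\mu N$.
\item $F_0$ and $F_1$ are the bipartition classes of $F$, $U\cap H=\varnothing$ and $|U|\geq|F_0|+\eps N$.
\end{enumerate}
Suppose that every vertex of $U$ has at most $\mu N$ non-neighbours in $H$, and that each $v\in H$ has $p_v|U|$ non-neighbours in $U$, where $p_v\leq2/3$. Call $v\in H$ \emph{clean} if $p_v\leq\sqrt\mu$, and let
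\[\Lambda=\sum_{v\in H}p_v^{\eta N/\Delta}.\]

Let $F'$ be a subtree of $F$ with $|V(F')\cup N(F')|\leq2\mu N$. Let $\psi$ be an embedding of $F'$ in $G$ that maps the boundary vertices in $F_0$ to $U$, and those in $F_1$ to clean vertices. If
\[|H\setminus\psi(V(F'))|\geq|F_1\setminus V(F')|+\floor\Lambda,\]
then $\psi$ extends to an embedding of $F$, with all new images in $U\cup H$. In particular, $G$ contains $F$ if $|H|\geq|F_1|+\floor\Lambda$.
\end{lemma}
\begin{proof}
Counting non-adjacent pairs shows that at most $\sqrt\mu N$ vertices of $H$ are not clean. In case (a), every vertex of $U$ is clean. The last assertion follows from the rest by taking $F'$ to be a single vertex of $F_1$.

Let $d=\ceil{4/\eps}$. At most $\eps N/2$ vertices of $F$ have degree greater than $d$. So there is an independent set $L_0\subset F_1$ of $\eps N/5$ vertices of degree at most $d$, disjoint from $V(F')\cup N(F')$. Fix $L\subset L_0$ of size $\eps N/(1000d)$. By Chernoff's bound, there is $U^*\subset U$ of size $\eps N/20$ in which every $v\in H$ has at most $0.7|U^*|$ non-neighbours.

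Root $F$ in $F'$, and extend $\psi$ to $F-L_0$ in order of distance from the root. Each vertex goes to an unused vertex adjacent to the image of its parent, where adjacency is not required if the parent is in $L_0$. The rules are as follows.
\begin{itemize}
\item Vertices of $N(L)$ go to uniformly random such vertices in $U^*$.
\item In case (b), vertices of $F_1$ go to clean vertices of $H$.
\item All other vertices go to $U\setminus U^*$.
\end{itemize}
Under the last two rules, the target set always has at least $\eps N/10$ unused vertices, and at most $\sqrt\mu N$ of them are not adjacent to the image of the parent. Under the first rule, there are always at least $0.9|U^*|$ choices. So the process succeeds.

Say that $\ell\in L_0$ \emph{accepts} $v\in H$ if no neighbour of $\ell$ is mapped to a non-neighbour of $v$. As $\psi(N(L_0))\subset U$, each $\ell$ accepts all but at most $d\mu N$ vertices of $H$. Call $v$ \emph{bad} if it is accepted by fewer than $d\mu N$ vertices of $L$. We claim that
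\begin{equation}\label{eq:bad}
\mathbb P(v\text{ is bad})\leq p_v^{\eta N/\Delta}.
\end{equation}

Given the past, each vertex of $N(L)$ is mapped to a non-neighbour of $v$ with probability at most $q=\min\{4/5,25p_v/\eps\}$. By stochastic domination, we may treat these events as independent with probability $q$. Each $\ell\in L$ then rejects $v$ with probability at most
\[q'=\min\{1-5^{-d},\ 25dp_v/\eps\}\leq p_v^\kappa,\]
where $\kappa>0$ depends only on $\eps$.

Each $\ell\in L$ shares a neighbour with at most $d\Delta$ others. We can therefore greedily cover at least half of $L$ by disjoint groups of size $r=\floor{|L|/(2d\Delta+2)}$, so that the neighbourhoods within each group are pairwise disjoint. Choose $\theta>0$ with $\eta\ll\theta\ll\eps$, and say that a group \emph{fails} if at most $\theta r$ of its members accept $v$. Since $q'\leq1-5^{-d}$, a group fails with probability at most
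\[(e/\theta)^{\theta r}(q')^{(1-\theta)r}\leq(q')^{r/2}.\]
By Markov's inequality, the probability that at least half of the groups fail is at most $2p_v^{\kappa r/2}$. This is at most $p_v^{\eta N/\Delta}$, because $p_v\leq2/3$, $r\geq\eps N/(10^4d^2\Delta)$ and $N/\Delta\geq1/\mu$. If fewer than half of the groups fail, then at least $\theta|L|/4\geq d\mu N$ vertices accept $v$. This proves \eqref{eq:bad}.

By \eqref{eq:bad}, some outcome has at most $\floor\Lambda$ bad vertices. In it, we can choose $|L_0|$ unused vertices of $H$ that are not bad. Consider the acceptance graph between $L_0$ and these vertices. The degrees are at least $|L_0|-d\mu N$ on one side and at least $d\mu N$ on the other. Hall's theorem gives a perfect matching, which completes the embedding.
\end{proof}

\subsection{Types 1 and 2}
Here a linear degree bound is enough. If there are $e$ edges of the wrong colour, then each colour loses far fewer than $e/N$ vertices, while one colour can use these edges to gain $\Omega(e/N)$ vertices.

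\begin{lemma}\label{lem:type1}
Let $1/N\ll\mu\ll\eps$. Suppose that $N\geq\LR$, $t_2,s_2\geq\eps N$ and $\Delta_+\leq\mu N$. Then every $\mu$-extremal colouring of $K_N$ of Type 1 or 2 contains a red $T$ or a blue $S$.
\end{lemma}
\begin{proof}
By symmetry, assume Type 1, and put $U=U_1$. We have $|U|\geq n-2\mu N$. Since $n+s_2\geq(1-\mu)N$ and $N+1\geq\nu+t_2$, we also have $|U|\geq s_1+\eps N/2$.

Let $H_\rd$ be the set of vertices with at most $|U|/2$ blue neighbours in $U$, and let $H_\bl$ be its complement. Then $U_1\subset H_\rd$ and $U_2\subset H_\bl$. We can use Lemma~\ref{lem:cover}, with $\sqrt\mu$ and $\eps/2$ in place of $\mu$ and $\eps$, in either of two ways:
\begin{itemize}
\item in red, in case (a), with $F=T$ and $H=H_\rd$;
\item in blue, in case (b), with $F=S$, $F_1=S_2$ and $H=H_\bl$.
\end{itemize}
Let
\[
e_\bl=\sum_{v\in H_\rd}d_\bl(v,U),\qquad e_\rd=\sum_{v\in H_\bl}d_\rd(v,U),\qquad e=\max\{e_\rd,e_\bl\}\leq2\mu N^2.
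\]
Put $\delta=\eps/500$ and $g=\floor{\delta e/N}$. In both applications, $\Lambda\leq(2/3)^{\eta/\mu-1}e/|U|\leq\delta e/N$. So we are done unless $|H_\rd|<n+g$ and $|H_\bl|<s_2+g$. As $N\geq n+s_2-1$, we may assume that
\begin{equation}\label{eq:deficit}
g\geq1,\qquad|H_\rd|\geq n-g,\qquad|H_\bl|\geq s_2-g.
\end{equation}

From now on, work in a colour $*$ with $e_*=e$, and let $F$, $F_1$ and $H$ be as above for this colour. Let $Y$ be the smaller bipartition class of $F$, so that $Y\subset F_1$. By taking a random subset of $U$, we find disjoint subsets of $U$ and of $V(K_N)\setminus H$ with at least $e/4$ edges between them. Hence there is a bipartite subgraph $J$, with parts $J_0\subset U$ and $J_1$ disjoint from $H$, whose minimum degree is at least $e/(4N)\geq125g/\eps$.

Let $U'=U_1$ if $*$ is red, and $U'=U_2$ if $*$ is blue. Then $U'\subset H$ consists of clean vertices, and each vertex of $J_0$ is adjacent to all but at most $\mu N+1$ of them. So all but at most $3\mu N$ vertices of $U'$ are adjacent to at least half of $J_0$. Call these vertices \emph{useful}.

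Let $F'$ be the subtree given by Lemma~\ref{lem:piece} for $Y$ and $g$. As $|F'|\leq50g/\eps$, we can embed $F'$ greedily as follows. Vertices outside $Y$ go to $J_0$, non-boundary vertices in $Y$ go to $J_1$, and boundary vertices in $Y$ go to useful vertices.

This embedding maps at least $2g$ vertices of $F_1$ outside $H$, and maps no vertex of $F_0$ into $H$. By \eqref{eq:deficit}, at least $|F_1\setminus V(F')|+g$ vertices of $H$ are unused. Moreover, $|V(F')\cup N(F')|\leq50g/\eps+100\mu N/\eps\leq\sqrt\mu N$. So Lemma~\ref{lem:cover} extends the embedding to $F$.
\end{proof}

\subsection{Types 3 and 4}
We state the result for Type 3. Exchanging the colours and the trees gives the result for Type 4. The idea of splitting or flipping a tree at a vertex with neighbours on both sides comes from~\cite{MPY}.

\begin{lemma}\label{lem:type3}
Let $1/N\ll\mu\ll\eps$. Suppose that $N\geq\LR$, $t_2,s_2\geq\eps N$, and
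\begin{equation}\label{eq:deg2}
\min\Bigl\{\frac N{\Delta(T)}\log\frac N{\Delta(S)},\ \frac N{\Delta(S)}\log\frac N{\Delta(T)}\Bigr\}\geq\frac{\log N}\mu.
\end{equation}
Suppose also that one of the following holds.
\begin{enumerate}[label=\textup{\textbf{E\arabic*}}]
\item\label{E1} $N\geq\LR+12/\eps$.
\item\label{E2} $N\geq4\nu/3-1$, and either $\nu\geq t_1$ or $N\geq(4t_1+2t_2)/3+\eps N$.
\end{enumerate}
Then every $\mu$-extremal colouring of $K_N$ of Type 3 contains a red $T$ or a blue $S$.
\end{lemma}
\begin{proof}
Suppose not. Let $k=\ceil{6/\eps}$ under \ref{E1}, and $k=1$ under \ref{E2}. Then
\[\ceil{N/2}\geq\min\{t_1,\nu\}+k-1.\]
We have $n,\nu\leq(1-\eps)N+1$ and $t_1\geq(1-\mu)N/2$, so $t_2\leq N/2-2\eps N/3$ and $t_1-t_2\geq\eps N/2$.

By \eqref{eq:deg2}, $\Delta_+\leq\mu N$. We will apply Lemma~\ref{lem:cover} with $\sqrt\mu$ and $\eps/3$ in place of $\mu$ and $\eps$. Each time, $F$ is a subtree of one of the two trees, and every $p_v$ is at most $6k\Delta'/N\leq(\Delta'/N)^{1/2}$, where $\Delta'$ is the maximum degree of the other tree. So \eqref{eq:deg2} gives $\Lambda\leq N^{1-\eta/(2\mu)}<1$.

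We first record two ways of cutting a tree at one vertex.

\medskip\noindent\textbf{Splitting.} By Lemma~\ref{lem:onecut} with all weights $1$, the tree $S$ is the union of two subtrees $S',S''$ that share a single vertex $w$, with $|S''|\leq|S'|\leq(2\nu+1)/3$. Note that $|S''|\leq(\nu+1)/2\leq N/2-\eps N/3$.

\medskip\noindent\textbf{Flipping.} If $(2t_1+t_2)/3\leq N/2-\eps N/4$, then no vertex $v$ has at least $\Delta(T)$ red neighbours in each of $U_1$ and $U_2$. Indeed, apply Lemma~\ref{lem:onecut} to $T$ with weight $1$ on $T_1$ and $-1$ on $T_2$, obtaining a vertex and a union $Q$ of components. Map that vertex to $v$. Among the other vertices, assign those in $(T_1\setminus Q)\cup(T_2\cap Q)$ to $U_1$, and the rest to $U_2$. Each side receives at most $(2t_1+t_2+1)/3$ vertices. So we could embed $T$ greedily in red, placing the neighbours of the cut vertex first.

\medskip\noindent\textbf{Case I: $t_1\leq\nu$.} Here $t_1\leq(N+1)/2$, so $(2t_1+t_2)/3=(t_1+n)/3\leq N/2-\eps N/4$. By flipping, we can partition the vertices into $H_1\supset U_1$ and $H_2\supset U_2$ so that every $v\in H_i$ has fewer than $\Delta(T)$ red neighbours in $U_i$. Assume that $|H_1|\geq\ceil{N/2}$.

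Call $v\in H_1$ a \emph{bridge} if it has at least $2k\Delta(S)$ blue neighbours in $U_2$. If there are fewer than $k$ bridges, then the other vertices of $H_1$ form a set $H$ with $|H|\geq t_1$. Lemma~\ref{lem:cover}(b), with $U=U_2$ and $F_1=T_1$, then gives a red $T$. So there are at least $k$ bridges.

Under \ref{E2}, we have $|H_1|\geq\ceil{N/2}\geq\floor{(2\nu+1)/3}\geq|S'|$. Map $w$ to a bridge, and embed the rest of $S''$ greedily in $U_2$. Then use Lemma~\ref{lem:cover}(a), with $U=U_1$ and $H=H_1$, to embed $S'$. This gives a blue $S$.

Under \ref{E1}, apply Lemma~\ref{lem:manycut} to $S$, with all weights $1$ and $x=\eps N/5$. Then $|W|\leq k$, and each of $Q$ and its complement has at most $N/2-\eps N/5$ vertices. Map $W$ to bridges, and the neighbours of $W$ in $Q$ to suitable distinct vertices of $U_2$. Then embed the rest of $Q$ in $U_2$, and the rest of $S$ in $U_1$, greedily. This is possible because $W$ is independent, and each new image has to be adjacent to at most $k+1$ earlier images, each with at most $\mu N$ non-neighbours in the target set. Again we obtain a blue $S$.

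\medskip\noindent\textbf{Case II: $\nu<t_1$.} Here $\nu\leq(N+1)/2$, so $|S'|\leq N/3+1$. No vertex has at least $\Delta(S)$ blue neighbours in each of $U_1$ and $U_2$, as otherwise we could map $w$ to it and embed $S'$ and $S''$ greedily on different sides. We can therefore partition the vertices into $H_1\supset U_1$ and $H_2\supset U_2$ so that every $v\in H_i$ has fewer than $\Delta(S)$ blue neighbours in $U_{3-i}$. Assume that $|H_1|\geq\ceil{N/2}$.

Now call $v\in H_1$ a \emph{bridge} if it has at least $2k\Delta(T)$ red neighbours in $U_1$. If there are fewer than $k$ bridges, then the other vertices of $H_1$ form a set $H$ with $|H|\geq\nu$. Lemma~\ref{lem:cover}(a), with $U=U_1\cap H$, then gives a blue $S$. So there are at least $k$ bridges. Under \ref{E2}, this contradicts the flipping statement.

Under \ref{E1}, apply Lemma~\ref{lem:manycut} to $T$, with weight $1$ on $T_1$, weight $-1$ on $T_2$, and $x=\eps N/5$. Say that $W\subset T_i$. Assign $(T_i\setminus Q)\cup(T_{3-i}\cap Q)$ to $U_1$, and the other vertices to $U_2$. The two numbers of assigned vertices differ by at most $\eps N/2$, so each is at most $N/2-\eps N/5$. Map $W$ to bridges, and the neighbours of $W$ in $Q$ to suitable distinct vertices of $U_1$. The other neighbours of $W$ are assigned to $U_2$, where every bridge has at most $\mu N$ blue neighbours. So we can finish greedily as in Case I, and obtain a red $T$.
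\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
Let $1/n\ll c\ll\mu\ll\eps$. Take $N=\LR$ for (i) and (iii), and $N=\LR+\ceil{36/\eps}$ for (ii). Then $n\leq N\leq3n$, so the results above apply with $\eps/3$ in place of $\eps$.

Suppose that a colouring of $K_N$ has no red $T$ and no blue $S$. By Theorem~\ref{thm:stab} and Lemma~\ref{lem:type1}, it is $\mu$-extremal of Type 3 or 4. Hence
\begin{equation}\label{eq:near}
\LR<2\min\{t_1,\nu\}+\eps n\ \text{ in Type 3},\qquad\LR<2s_1+\eps n\ \text{ in Type 4}.
\end{equation}
This proves (i).

Now assume \eqref{eq:deg}. As $x\log(n/x)$ is increasing for $x\leq n/e$, we have
\[\frac n{\Delta_-}\log\frac n{\Delta_+}\geq\frac n{\Delta_+}\log\frac n{\Delta_-}\geq\frac{\log n}c,\]
which implies \eqref{eq:deg2}. So (ii) follows from Lemma~\ref{lem:type3} with \ref{E1}.

For (iii), we check \ref{E2}. Consider Type 3 first. If $\nu\geq t_1$, then $3(N+1)\geq2(\nu+t_2)+2t_1\geq4\nu$. If $\nu<t_1$, then $N\geq2\nu-1$, and \ref{B2} and \eqref{eq:near} give $N\geq(4t_1+2t_2)/3+\eps n$. In Type 4, we have $n\geq s_1$, so after exchanging the trees we only need $N\geq4n/3-1$. This follows from \ref{B1} and \eqref{eq:near}.\qed

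\section{Counterexamples}\label{sec:counter}
\subsection{Proof of Theorem~\ref{thm:sharp}}
The tree $T$ will have a class dominated by a few vertices, which is the obstruction used by Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}. The colouring adds to \ref{A3} some blue crossing edges, all meeting a small set. Das, Reed and Skokan~\cite{DRS} used colourings of this shape for a single tree with one or two vertices of very large degree. We choose $S$ so that these edges are of little use to it.

Write $n=13m$ and $L=\ceil{n/D_1}\leq1.01n/D_1$. The assumptions imply $D_2\geq n^{0.99}$, $L\leq\log n$ and $(n/D_2)^{4n/D_1}\leq\sqrt n$.

To build $T$, join a root to $L$ \emph{hubs}. Distribute $10m-1$ further vertices evenly as children of the hubs, and attach one leaf to each of $3m-L$ of these children. Then $t_1=10m$, $t_2=3m$ and $\Delta(T)\leq D_1$, and every vertex of $T_1$ is adjacent to a hub.

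Let $S$ have $\nu=12m$ vertices and consist of a centre with $D_2$ pendant paths, or \emph{legs}, whose lengths differ by at most one. Each leg has at most $n/D_2$ vertices, and $5m\leq s_2\leq6m$. So $n\geq\nu\geq t_1$, $s_2\geq t_2$ and $\LR=20m-1$.

Put $q=\ceil{100Ln/D_2}$. As $n/D_2\geq100$, we have $\binom qL\leq(300n/D_2)^L\leq(n/D_2)^{3n/D_1}$. Hence
\[g:=\Bigl\lfloor\frac{D_2}{200\binom qL}\Bigr\rfloor\geq n(D_2/n)^{4n/D_1}.\]

Take disjoint blue cliques $U_1,U_2$ of size $10m+g-1\leq11m$, and divide each into $q$ blocks as evenly as possible. Any $L$ blocks contain at most $D_2/100$ vertices in total. For each $i\in[2]$ and each set of $L$ blocks of $U_{3-i}$, choose $g$ vertices of $U_i$ not chosen before, and join them in blue to all vertices of these blocks. Colour all other edges between $U_1$ and $U_2$ red. The set $X$ of chosen vertices has size at most $D_2/100$ and meets every blue crossing edge. Every vertex lies in at most $D_2/50$ blue crossing edges.

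The red graph is bipartite, so a red copy of $T$ would have $T_1$ in some $U_i$ and its hubs within some $L$ blocks of $U_{3-i}$. The $g$ vertices chosen for these blocks are blue to every hub, so $T_1$ cannot use them. This leaves only $10m-1<t_1$ vertices, so there is no red $T$.

Now consider a blue copy of $S$ with its centre in $U_i$. A leg that meets $U_{3-i}$ either begins with a crossing edge or contains a vertex of $X$. So at most $3D_2/100$ legs meet $U_{3-i}$, and they contain at most $3n/100<m$ vertices. Then $U_i$ contains more than $11m$ vertices of $S$, which is impossible.

Therefore $R(T,S)\geq20m+2g-1=\LR+2g$.\qed

\subsection{The class sizes and the additive error}
The next two propositions use the colourings from~\cite[Section 5]{Y}, in which a few vertices joined in red to both sides are added to \ref{A3} or \ref{A4}. For $a\geq b-1\geq0$, the \emph{$(a,b)$-caterpillar} is obtained from a path on $2b-1$ vertices by attaching $a-b+1$ leaves, as evenly as possible, to its $b$ vertices in odd positions. Its classes have sizes $a$ and $b$.

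\begin{proposition}\label{prop:ranges}
Let $t_1\geq t_2\geq3$. There is a tree $T$ with these class sizes and $\Delta(T)=O(t_1/t_2)$ such that $R(T,S)>\LR$ for every tree $S$ with $\nu\leq n$ that satisfies
\[\LR=2s_1-1\leq4n/3-9\qquad\text{or}\qquad\LR=2\nu-1\leq(4t_1+2t_2)/3-9.\]
\end{proposition}
\begin{proof}
Write $t_1-1=a_1+a_2+a_3$ and $t_2=b_1+b_2+b_3$, as evenly as possible. Form $T$ by joining a new vertex $z$ to an end of the path in the $(a_i,b_i)$-caterpillar, for each $i\in[3]$. We call the three caterpillars \emph{branches}.

In the first case, take \ref{A4} and add a vertex $v$ that is red to all others. There is no blue $S$. In a red copy of $T$, two branches lie in the same clique, whether or not $z$ is mapped to $v$. They have at least $2(n-5)/3>s_1-1$ vertices, a contradiction.

In the second case, take two blue cliques of size $\nu-1$ joined in red, and add a vertex $v$ that is red to all others. Again there is no blue $S$. In a red copy of $T$, two branches avoid $v$ and have their vertices of $T_1$ in the same clique $U$. The third branch contains a matching of size at least $(t_2-2)/3-1$, and all but at most one of its edges meet $U$. So $|U|\geq(2t_1+t_2-14)/3>\nu-1$, a contradiction.
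\end{proof}

The examples in~\cite{Y} have an excess over $\LR$ that is logarithmic in the maximum degree. The following examples have a linear excess.

\begin{proposition}\label{prop:additive}
For every $j\geq1$ there are arbitrarily large trees $T$ and $S$ with $n\geq\nu$, $\Delta_+\leq8j+8$ and $t_2,s_2\geq n/(26j)$, such that $R(T,S)\geq\LR+j$.
\end{proposition}
\begin{proof}
Let $\ell$ be large and even. Let $T$ consist of a root with $2j+1$ children, each of which has $4j$ legs with $\ell$ vertices. Then $t_1,t_2=(4j^2+2j)\ell+O(j)$. Let $S$ be the $(s_1,s_2)$-caterpillar with $s_1=(4j^2+3j)\ell$ and $s_2=j\ell/2$. The stated bounds on the sizes and degrees hold, and $\LR=2s_1-1$.

Add to \ref{A4} a blue clique $W$ of size $j$ that is red to all other vertices. There is no blue $S$. Consider a red copy of $T$. If its root is in $W$, then no child of the root is in $W$, so $j+1$ children lie in the same red clique. If its root is not in $W$, then at least $j+1$ children lie in the clique of the root. At most $j$ legs meet $W$, so in both cases one red clique contains at least $(4j(j+1)-j)\ell=s_1$ vertices. This is a contradiction.
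\end{proof}

\section{Concluding remarks}\label{sec:conclude}
For trees of bounded degree, we can determine $R(T,S)$ up to an additive constant whatever the relative sizes of the trees. We need the following special case of a theorem of Montgomery, Pavez-Sign\'e and Yan~\cite[Theorem 1.1]{MPY2}: for each $\Delta$ there is $C_\Delta\geq1$ such that $R(T,S)=n+s_2-1$ whenever $\Delta(T)\leq\Delta$ and $n\geq C_\Delta\nu$.

\begin{corollary}\label{cor:bounded}
If $\Delta_+\leq\Delta$, $n\geq\nu$, and $n$ is large in terms of $\Delta$, then $\LR\leq R(T,S)\leq\LR+160\Delta$. Moreover, $R(T,S)=\LR$ if $\nu<n/3$.
\end{corollary}
\begin{proof}
Note that $t_2\geq(n-1)/\Delta$ and $s_2\geq(\nu-1)/\Delta$. If $\nu\geq n/3$, apply Theorem~\ref{thm:general}(ii) with $\eps=1/(4\Delta)$. If $n/C_\Delta<\nu<n/3$, then $\LR\geq n\geq2\nu+n/3$, so Theorem~\ref{thm:general}(i) applies with $\eps=1/(4C_\Delta\Delta)$. If $\nu\leq n/C_\Delta$, use the result just quoted.
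\end{proof}

By Proposition~\ref{prop:additive}, the error term $160\Delta$ is optimal up to the constant factor.

Our results do not contain the theorem of~\cite{MPY}, which allows linear degrees in all four types when $T=S$. Theorem~\ref{thm:sharp} shows that any proof of that theorem must use some relation between the two trees beyond their class sizes and maximum degrees.

When \ref{B1} or \ref{B2} fails, Theorem~\ref{thm:general} leaves a bounded number of possible values for $R(T,S)$. The proofs suggest that the correct one depends on how evenly a tree can be split or flipped at a few vertices.

\begin{question}
Under the assumptions of Theorem~\ref{thm:general}(ii), what is the exact value of $R(T,S)$ when \ref{B1} or \ref{B2} fails?
\end{question}

Theorem~\ref{thm:general} also needs both smaller classes to have linear size. Without this assumption, and outside the scope of Theorem~\ref{thm:main} and Corollary~\ref{cor:bounded}, we have only the asymptotic Theorem~\ref{thm:approx}.

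\begin{question}
Which degree conditions guarantee $R(T,S)=\LR$ when $\nu=o(n)$ and $\Delta(T)$ is unbounded?
\end{question}

\end{document}
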